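\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\def\proof{\paragraph{Proof.}}

\title{On even periods and the number of periodic orbits of Lagrangian outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction: periodic orbits of planar and Lagrangian outer billiards}

A regular polygon circumscribed about a circle touches it at the midpoints of its sides. In other words, its vertices form a periodic orbit of the outer billiard map. By Birkhoff's theorem, every oval has such circumscribed polygons with any number $k\ge 3$ of sides. If the curve is not convex, a distant point may lie on more than two tangent lines. An orbit then has a choice at each step, and one may hope for many more periodic orbits. We shall see that this is what happens for typical Lagrangian submanifolds of dimension at least two.

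Let $L$ be a smooth closed embedded Lagrangian submanifold of the symplectic space $(V,\omega)=\R^{2n}$. Following Fuchs and Tabachnikov \cite{FT}, a {\it $k$-periodic orbit} of the outer billiard about $L$ is a closed polygon $z_1,\ldots,z_k$ such that, for all $i$ mod $k$,
\begin{equation} \label{orbit}
q_i:=\frac{z_i+z_{i+1}}{2}\in L,\qquad z_{i+1}-z_i\in T_{q_i}L,\qquad z_{i-1}\ne z_{i+1}.
\end{equation}
The last condition forbids backtracking; it is equivalent to $q_{i-1}\ne q_i$. Orbits are counted up to cyclic renumbering and reversal. An orbit is {\it primitive} if it is not a shorter one traversed several times.

Theorem 3 of \cite{FT} provides one orbit, not necessarily primitive, for every odd $k\ge 3$, and its authors expect the true number to be much larger. Albers, Chavez Caliz, and Tabachnikov \cite{ACT1} extended this theorem to all closed immersed submanifolds. They also found a closed curve in $\R^4$ with no 4-periodic orbits, and they suggested that, generically, the number of orbits grows linearly with the period. For convex hypersurfaces, the existence of odd periods goes back to \cite{Ta1}, and \cite{ACT2} notes that little else is known; see \cite{Ta2} for a count of 3-periodic orbits and \cite{BB} for 4-periodic orbits about self-polar bodies.

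We prove that every $L$ has a primitive orbit of every odd period $k\ge3$ (Theorem \ref{odd}), and that a generic $L$ has orbits of {\it all} periods $k\ge 3$ (Theorem \ref{even}). The latter also holds for every strictly convex hypersurface (Theorem \ref{convex}). The main result is Theorem \ref{growth}: for $n\ge 2$ and an open dense set of $L$, the number of primitive $k$-periodic orbits grows exponentially. For all large $k$, odd or even, it exceeds the sum of the Betti numbers of $L^k$.

The space of closed Lagrangian submanifolds is given the $C^\infty$ topology. It is a Baire space, and ``generic'' refers to a countable intersection of open dense sets. We do not know whether Theorem \ref{even} holds without this assumption.

\section{Circumscribed polygons of maximal area}

In this section $M\subset V$ is either a closed Lagrangian submanifold or a smooth closed strictly convex hypersurface. Let $T^\omega_q$ be the symplectic orthogonal complement of $T_qM$; in both cases $T_q^\omega\subset T_qM$. Periodic orbits are defined by (\ref{orbit}), with $M$ and $T^\omega_{q_i}$ in place of $L$ and $T_{q_i}L$. For a hypersurface, these are the periodic orbits of the outer billiard map of \cite{Ta1}.

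Call a closed polygon $Z=(z_1,\ldots,z_k)$ {\it circumscribed} if its midpoints $q_i$ lie on $M$, and {\it critical} if, in addition, $z_{i+1}-z_i\in T_{q_i}^\omega$ for all $i$. As in \cite{ACT1}, we use the symplectic area $A=\frac12\sum\omega(z_i,z_{i+1})$. Its first variation is
\begin{equation} \label{var}
\delta A=\frac12\sum\omega(\delta z_i,z_{i+1}-z_{i-1})=\sum\omega(\delta q_i,z_{i+1}-z_i).
\end{equation}

For odd $k$, the midpoints of a closed polygon are arbitrary, and they determine it. For even $k$, they are subject to the single relation
\begin{equation} \label{close}
\sum(-1)^iq_i=0,
\end{equation}
and they determine the polygon up to a {\it shift} $z_i\mapsto z_i+(-1)^i\xi$, $\xi\in V$. By (\ref{var}), shifts preserve the area. In both cases, by compactness, the area attains a maximum $A_k$ on circumscribed $k$-gons; we call the respective polygons {\it maximal}.

One has $A_1=A_2=0$. Inserting a spike $z_1\to 2p-z_1\to z_1$, with $p\in M$, does not change the area, hence $A_k\ge A_{k-2}$. Call a circumscribed $k$-gon {\it regular} if $k$ is odd, or if $k$ is even and $\bigcap_i T^\omega_{q_i}=0$.

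\begin{lemma} \label{mult}
A regular maximal $k$-gon is critical, after a shift if $k$ is even.
\end{lemma}

\proof
For odd $k$, this follows from (\ref{var}). For even $k$, regularity means that $\sum T_{q_i}M=V$, that is, the constraint (\ref{close}) on $M^k$ has full rank. By the Lagrange multiplier rule, there is $\xi$ such that $z_{i+1}-z_i-2(-1)^i\xi\in T^\omega_{q_i}$ for all $i$. These vectors are the sides of the polygon shifted by $\xi$.
\proofend

The idea of the next lemma, to compare the maximum with polygons that have spikes, comes from the treatment of odd periods in \cite{FT,ACT1}.

\begin{lemma} \label{strict}
If some maximal $(k-2)$-gon is regular, then $A_k>A_{k-2}$.
\end{lemma}

\proof
Let $Z$ be such a polygon; we may assume it critical. Let $p\in M$ be a point farthest from $z_1$, and append the spike with midpoint $p$ to $Z$. If $A_k=A_{k-2}$, the new polygon is maximal and regular, so it is critical, after a shift by some $\xi$ if $k$ is even. In the latter case, $Z$ and its shift are both critical, whence $\xi\in\bigcap T_{q_i}^\omega=0$. Thus $p-z_1\in T_p^\omega\subset T_pM$. But this vector is non-zero and orthogonal to $T_pM$ in the Euclidean metric.
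\proofend

\begin{lemma} \label{prim}
A circumscribed $k$-gon of area greater than $A_{k-2}$ does not backtrack. It is primitive, unless it is a polygon with an odd number of sides traversed twice.
\end{lemma}

\proof
Removing a spike leaves a circumscribed $(k-2)$-gon of the same area. This proves the first claim.

Let $Z$ be an $l$-gon traversed $j\ge2$ times, with $j\ge 3$ if $l$ is odd. Cut $Z$ at the vertex $z_1$ into two closed polygons $Z'$ and $Z''$, where $Z''$ consists of the last round if $l$ is even, and of the last two rounds if $l$ is odd. Then $Z''$ has an even number of sides. Renumber it cyclically so that its first midpoint is $q_l$, and shift it so that its first vertex is $z_1$. The polygon $Z'$ followed by the new $Z''$ has the same area as $Z$. It backtracks, since the last midpoint of $Z'$ is also $q_l$. Hence $A(Z)\le A_{k-2}$.
\proofend

\begin{theorem} \label{odd}
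For every closed Lagrangian submanifold and every odd $k\ge 3$, there is a primitive $k$-periodic orbit.
\end{theorem}

\proof
Polygons with an odd number of sides are regular, so Lemmas \ref{mult}--\ref{prim} apply to a maximal $k$-gon.
\proofend

\begin{theorem} \label{convex}
The outer billiard about a smooth closed strictly convex hypersurface has a $k$-periodic orbit for every $k\ge 3$. If $k\not\equiv 2 \pmod 4$, this orbit can be chosen primitive.
\end{theorem}

\proof
The odd case is as above. A quadrilateral has area $2\omega(q_2-q_1,q_3-q_2)$, and (\ref{close}) says that its midpoints form a parallelogram. The section of $M$ by a symplectic plane through an interior point has two parallel chords of equal length. Therefore $A_k\ge A_4>0=A_2$ for even $k\ge 4$.

If a polygon is not regular, the tangent hyperplanes at all its midpoints are parallel, so there are at most two different midpoints. After a shift, the polygon lies on a line, and its area is zero. Thus, for even $k\ge 4$, all maximal $k$-gons are regular, and the three lemmas apply.
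\proofend

\section{Even periods for Lagrangian submanifolds}

\begin{theorem} \label{even}
A generic closed Lagrangian submanifold has a $k$-periodic orbit for every $k\ge 3$. If $k\not\equiv 2\pmod 4$, this orbit can be chosen primitive.
\end{theorem}

Here and below we use the height functions $h_w(q)=\omega(q,w)$ on $L$, $w\ne0$. A point $q$ is critical for $h_w$ if and only if $w\in T_qL$. By Sard's theorem, $h_w$ is a Morse function for almost all $w$. In Darboux coordinates $(x,y)$ centered at $q$, with $T_qL=\{y=0\}$, the manifold is locally given by $y=\nabla S(x)$, and
\begin{equation} \label{height}
h_w={\rm const}-\partial_wS\qquad {\rm for}\ w\in T_qL.
\end{equation}
In particular, for a given $w\ne 0$, one can vary at will the Taylor coefficients of $h_w$ of degree at least two by perturbing $L$ near $q$, keeping $q$ and $T_qL$ fixed.

\begin{lemma} \label{pos}
For every closed Lagrangian submanifold, $A_4>0$.
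\end{lemma}

\proof
Let $h_\xi$ be a Morse function with a maximum at $a$ and a minimum at $b$; then $\omega(a-b,\xi)\ne0$. In the above coordinates at $a$, consider the equation
$$
\frac{\nabla S(x+t\xi)-\nabla S(x)}{t}=0.
$$
It is smooth at $t=0$, where it becomes $\nabla h_\xi=0$. By the implicit function theorem, for small $t\neq 0$ there is $p$ near $a$ with $p,\,p+t\xi\in L$. Likewise there is $p'$ near $b$ with $p',\,p'+t\xi\in L$. These four points form a parallelogram of non-zero area.
\proofend

Let $\Lambda$ be the Lagrangian Grassmannian of $V$. We need a version of Thom's transversality theorem.

\begin{lemma} \label{thom}
Let $\Sigma\subset(V\times\Lambda)^s$ be a semialgebraic set of codimension greater than $sn$. A generic $L$ has no distinct points $p_1,\ldots,p_s$ such that the collection $(p_j,T_{p_j}L)$ belongs to $\Sigma$.
\end{lemma}

\proof
The part of $\Sigma$ where the points are distinct is a countable union of compact subsets $K$ of submanifolds of codimension greater than $sn$. Missing $K$ is an open condition on $L$. Polynomials $P$ of a fixed, sufficiently large degree take arbitrary 2-jets at any $s$ distinct points. Let $\phi_P$ be the time-one Hamiltonian flow of $P$, cut off far from $L$. Then the map
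$$
(P,p_1,\ldots,p_s)\mapsto\big(\phi_P(p_j),\,D\phi_P(T_{p_j}L)\big)_{j=1}^s
$$
is a submersion near the preimage of $K$, provided $P$ is small. By Sard's theorem, $\phi_P(L)$ misses $K$ for almost all small $P$.
\proofend

\noindent{\bf Proof of Theorem \ref{even}.} In view of Lemma \ref{pos} and the previous section, it suffices to show that, for a generic $L$ and even $k\ge4$, all maximal $k$-gons are regular.

Suppose that one of them is not. Let $p_1,\ldots,p_s$ be its distinct midpoints and $T_j=T_{p_j}L$; these spaces contain a common vector $\xi\ne 0$. There are countably many patterns of coincidences among the midpoints, so we may fix one. Then (\ref{close}) reads $\sum n_jp_j=0$, with fixed integers $n_j$. Recall that the Lagrangian subspaces containing a given line have codimension $n$ in $\Lambda$, and those containing a given isotropic plane have codimension $2n-1$.

If some $n_j\ne 0$, we have $2n$ conditions on the points and at least $sn-(2n-1)$ conditions on the tangent spaces. The total is at least $sn+1$, and Lemma \ref{thom} applies.

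If all $n_j$ vanish, the points $p_j$ may be moved along $L$ independently without violating (\ref{close}). Placing $z_1$ at the origin, we see that the area has the form
$$
A=\frac12\sum \alpha_{ij}\,\omega(p_i,p_j),
$$
where $\alpha$ is a fixed skew-symmetric matrix. Maximality implies that $u_i:=\sum_j\alpha_{ij}p_j\in T_i$. Choose a matrix $\beta$ with $\alpha=\alpha^T\beta\alpha$. Then $A=\frac12\sum\beta_{ij}\,\omega(u_i,u_j)$, and since $A>0$, we may assume that $\omega(u_1,u_2)\ne0$.

The vector $\xi$ is symplectically orthogonal to $u_1$ and $u_2$, which is impossible for $n=1$. For $n\ge 2$, the direction of $\xi$ depends on $2n-3$ parameters, and it differs from those of $u_1$ and $u_2$. Each of $T_1,T_2$ contains a prescribed isotropic plane, and the other $T_j$ contain $\xi$. The codimension is at least
$$
2(2n-1)+(s-2)n-(2n-3)=sn+1,
$$
and Lemma \ref{thom} applies again.
\proofend

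\begin{remark}
{\rm The first assertion of the theorem holds on an open dense set. Indeed, a regular polygon persists under perturbations of $L$, so regularity of all maximal quadrilaterals is an open condition. It yields a 4-periodic orbit, and every $k\ge3$ is divisible by 4 or by an odd prime.}
\end{remark}

\section{Periodic orbits far away from the table}

Let $\mu(L)$ be the least number of critical points of a Morse function on $L$. Let $N_k(L)$ be the number of primitive $k$-periodic orbits that are isolated in the set of all $k$-periodic orbits.

\begin{theorem} \label{growth}
Let $n\ge 2$. For an open dense set of closed Lagrangian submanifolds $L\subset\R^{2n}$,
$$
\liminf_{k\to\infty}N_k(L)^{1/k}\ge\mu(L)+1.
$$
In particular, for all large $k$, the number $N_k(L)$ is greater than the sum of the Betti numbers of $L^k$.
\end{theorem}

The second assertion follows from the first, because this sum is at most $\mu(L)^k$. For ordinary billiards in submanifolds, bounds in terms of Betti numbers are obtained by Morse theory, see \cite{Du}. Our method is different. Far from a convex table, the square of the outer billiard map is close to a Hamiltonian flow, see \cite{ACT2} and the references therein. In our case there are several such flows, and an orbit can switch between them.

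A {\it branch} is a smooth map $a$ from an open cone in $V\setminus 0$ to $L$ such that $a(w)$ is a non-degenerate critical point of $h_w$. Every non-degenerate critical point of $h_w$ extends to a branch near the line through $w$, with $a(tw)=a(w)$ for $t\ne 0$. We regard $a$ as a vector field. It is Hamiltonian: since $\omega(Da(\cdot),w)=0$, the differential of the function $\omega(a(w),w)$ is $\omega(a(w),\cdot)$.

Let $a,b,c$ be three branches with a common domain and pairwise distinct values. A compact piece of a trajectory of the field $a-b$ is called a {\it link}. A {\it chain} is a finite sequence of links, each starting where the previous one ends. Composing the flows, for the times spent on the links, we assign to a chain a germ of a symplectomorphism $\Phi$ at its initial point. Interchanging $a$ and $b$ reverses a link, so chains can be inverted.

\begin{proposition} \label{crit}
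Let $h_\xi$ be a Morse function with $r\ge 3$ critical points, and let $\sigma=\pm1$. Assume that there is a chain from $\xi$ to $\sigma\xi$ such that $\det(\sigma D_\xi\Phi-I)\ne0$. Then $\liminf N_k^{1/k}\ge r-1$, where $k$ runs over the integers with $(-1)^k=\sigma$.
\end{proposition}

\proof
For a branch $a$ and small $\eps$, define a map $R_a^\eps:w\mapsto w'$ by
$$
w'=w+\eps\, a\Big(\frac{w+w'}{2}\Big).
$$
On compact sets, it is smooth in $(\eps,w)$, and $R_a^\eps={\rm id}+\eps a+O(\eps^2)$, together with derivatives in $w$. To a word $a_1\ldots a_k$, whose letters are branches, we assign the map
$$
\Psi:w_1\mapsto w_{k+1},\qquad {\rm where}\quad w_{i+1}=R_{a_i}^{(-1)^{i+1}\eps}(w_i).
$$
Set $z_i=2(-1)^iw_i/\eps$. Then
$$
q_i=\frac{z_i+z_{i+1}}2=a_i\Big(\frac{w_i+w_{i+1}}2\Big)\in L,
$$
and $z_{i+1}-z_i$ is proportional to $w_i+w_{i+1}$, hence lies in $T_{q_i}L$. The polygon closes up if and only if $w_1$ is a fixed point of $(-1)^k\Psi$.

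We put $\eps=k^{-2/3}$ and construct many words of length $k$ whose maps are close to $\Phi$ near $\xi$. Each word consists of a long free part, whose map is close to the identity, and a short part that follows the chain.

{\it The free part.} Take the $r$ branches at $\xi$ as the alphabet, and distinguish one letter. Fix a large odd number $m$. There are at least $(r-1)^{m-2}$ words of length $m$ with no equal neighbors that start with the distinguished letter and do not end with it. For each letter, count its occurrences at odd places minus those at even places. By the pigeonhole principle, there is a set ${\cal C}$ of such words, all having the same $r$ counts, with
\begin{equation} \label{class}
|{\cal C}|\ge (r-1)^{m-2}(2m+1)^{-r}.
\end{equation}
Concatenate two words from ${\cal C}$. Since $m$ is odd, the terms of order $\eps$ cancel, and the resulting map is ${\rm id}+O(\eps^2)$ in the $C^1$ norm near $\xi$. The free part is an arbitrary concatenation of $2j$ words from ${\cal C}$, where $j\le k$ is specified below. It has no equal neighbors. Its map is $C^1$-close to the identity, with error $O(k\eps^2)=O(k^{-1/3})$, uniformly in the choice of the words.

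{\it The part that follows the chain.} For each link, with field $a-b$ and time $t$, write the pair $ab$ exactly $\lfloor t/\eps\rfloor$ times. One has $R_b^{-\eps}R_a^\eps={\rm id}+\eps(a-b)+O(\eps^2)$. By the convergence of Euler's method, applied to the field and to its linearization, the resulting map tends in $C^1$ to the time-$t$ flow.

At every junction at least three branches are available, so any two letters can be joined by a word of any positive length without creating equal neighbors. Insert two such connecting letters before each link. At the end, append between $1$ and $2m$ letters, joining the last letter to the first letter of the free part. Their number and $j$ are determined by the requirement that the total length be $k$; thus $2mj=k-O(k^{2/3})$. The number of connecting letters is bounded, so they change the map by $O(\eps)$.

{\it Counting.} On a small ball centered at $\xi$, the maps $\sigma\Psi$ converge in $C^1$ to $\sigma\Phi$ as $k\to\infty$, uniformly in the free part. The point $\xi$ is a non-degenerate fixed point of $\sigma\Phi$. Hence, for large $k$, each $\sigma\Psi$ has a non-degenerate fixed point in this ball.

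The respective polygon does not backtrack, because consecutive midpoints are values of different branches at points that are $O(\eps)$ apart (up to sign, for $q_k$ and $q_1$). It is an isolated orbit, because a nearby orbit would use the same branches. If the ball is small, the free part can be read off from the midpoints. Thus we get $|{\cal C}|^{2j}$ different numbered orbits.

If an orbit is not primitive, its free part has a period at most $k/2$, and there are at most $k(r-1)^{k/2}$ such free parts. Each orbit has at most $2k$ numberings. Therefore
$$
N_k\ge\frac{|{\cal C}|^{2j}-k(r-1)^{k/2}}{2k}.
$$
For large $m$, (\ref{class}) gives $|{\cal C}|^{1/m}>\sqrt{r-1}$, and so $\liminf N_k^{1/k}\ge|{\cal C}|^{1/m}$. It remains to let $m\to\infty$.
\proofend

\section{Existence of chains}

The hypothesis of Proposition \ref{crit} is an open condition on $L$: branches persist on compact sets under small perturbations, and so does a non-degenerate fixed point of $\sigma\Phi$. To prove Theorem \ref{growth}, it remains to fulfill this hypothesis, for both signs $\sigma$ and with $r\ge\mu(L)+2$, by an arbitrarily small perturbation of $L$.

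We do this in three steps. The properties obtained at each step are open, so the later steps do not destroy them. The last two steps adapt the theory of orbits of families of vector fields \cite{Su}; compare the generic controllability theorem of \cite{Lo}. Throughout, $n\ge2$ and $\mu=\mu(L)$.

\begin{lemma} \label{circle}
After a small perturbation of $L$, there is a circle $\Gamma\subset V$ centered at the origin such that:

(i) for every $w\in\Gamma$, the function $h_w$ has three non-degenerate critical points, two of which have different critical values;

(ii) for some $\xi\in\Gamma$, the function $h_\xi$ is Morse and has at least $\mu+2$ critical points.
\end{lemma}

\proof
By Gromov's theorem \cite{Gr}, a closed embedded Lagrangian submanifold of $\R^{2n}$ has $H^1(L;\R)\ne0$. So $L$ is not homeomorphic to a sphere, and $\mu\ge3$ by Reeb's theorem.

Let $q$ be a maximum of a Morse height function $h_v$. As $w$ moves from $v$ to $-v$ in the connected set $T_qL\setminus0$, the Hessian of $h_w$ at $q$ changes from negative to positive definite. Hence it is degenerate for some $w_0$. Using (\ref{height}), perturb $L$ so that $q$ is a birth-death point of $h_{w_0}$: the kernel of the Hessian is spanned by one vector $\kappa$, and the cubic term does not vanish on $\kappa$.

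Choose $w_1$ with $\omega(\kappa,w_1)\ne0$, and let $\Gamma$ be the circle through $w_0$ in the plane spanned by $w_0$ and $w_1$. The family $h_w$, $w\in\Gamma$, unfolds this birth-death point transversally, so such a point survives further small perturbations.

Next, perturb $L$ by polynomial Hamiltonians $P$, as in Lemma \ref{thom}. To first order, $h_w$ changes by $\pm\partial_wP|_L$, and this function can have an arbitrary 3-jet at any point. Thus the usual transversality argument for one-parameter families of functions applies (see \cite{Ce}). After the perturbation, the only degenerate critical points in the family $h_w$, $w\in\Gamma$, are finitely many transversally unfolded birth-death points.

A birth-death point is not an extremum, and it can be removed by a small change of the function. So each $h_w$ has at least $\mu$ non-degenerate critical points, including its maximum and minimum. This gives (i). On one side of a birth-death there are two more critical points, which gives (ii).
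\proofend

Given $w\in\Gamma$, choose three distinct branches $a,b,c$ near $w$, with $\omega(a(w)-b(w),w)\ne0$. Let $f^t$ be the flow of $X=a-b$, and set
$$
Y=c-a,\qquad Y_t=(f^t)^*Y.
$$
For small $t$ and small times, the flow of $Y_t$ is realized by a chain of three links. Perturbations of $L$ supported near $c(w)$ do not affect $a$, $b$, or $f^t$.

Let $G$ be the Hessian of $h_w$ at $c(w)$. Differentiating the critical point equation with respect to $w$, we get
\begin{equation} \label{hess}
G(D_wc(x),\eta)+\omega(\eta,x)=0\qquad {\rm for}\ x\in V,\ \eta\in T_{c(w)}L.
\end{equation}
Taking $x=X(w)$ and $\eta=w$ shows that $D_wc(X(w))\ne0$. Hence the points $c(f^tw)$ are distinct for distinct small $t$, and we can perturb $L$ near finitely many of them independently.

\begin{lemma} \label{connect}
After a small perturbation of $L$, every two points of $\Gamma$ are joined by a chain, and this remains true for all nearby Lagrangian submanifolds.
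\end{lemma}

\proof
Fix $w\in\Gamma$ and distinct small numbers $t_1,\ldots,t_{4n}$. Consider a family of Hamiltonian perturbations, with a small parameter $e=(e_1,\ldots,e_{4n})\in V^{4n}$, which translate a neighborhood of $c(f^{t_j}w)$ by the vector $e_j$. For $w'$ in a small compact neighborhood $K$ of $w$, such a perturbation adds $e_j$ to $c(f^{t_j}w')$. So, for each $w'\in K$, the map
$$
e\mapsto\big(Y_{t_1}(w'),\ldots,Y_{t_{4n}}(w')\big)
$$
is the restriction of an affine isomorphism of $V^{4n}$. The $4n$-tuples that do not span $V$ have codimension $2n+1>\dim K$. By Sard's theorem, for almost all small $e$, the vectors $Y_{t_j}(w')$ span $V$ for all $w'\in K$.

This property is open. Cover $\Gamma$ by the interiors of finitely many sets $K$, and make the perturbations one after another. Take each of them so small that it spoils neither the earlier properties nor the choices made for the later sets.

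Now apply to $w'\in K$ the flows of the fields $Y_{t_j}$, in succession, for times $s_j$. The resulting map $\R^{4n}\to V$ is a submersion at $s=0$. Hence $w'$ is joined by chains to all nearby points. Being joined by a chain is an equivalence relation, its classes are open in $\Gamma$, and $\Gamma$ is connected.
\proofend

\begin{lemma} \label{holon}
After a small perturbation of $L$, every element of ${\rm Sp}(V)$ is the derivative $D_\xi\Phi$ for some chain from $\xi$ to $\xi$.
\end{lemma}

\proof
Take the fields $X$ and $Y_t$ associated with $\xi$. Identify $\mathfrak{sp}(V)$ with $S^2V$ by letting $\eta^2$ act as $x\mapsto\omega(\eta,x)\eta$. The 1-jets of Hamiltonian fields at $\xi$ form the space $E=V\oplus S^2V$. We shall arrange that the 1-jets of finitely many $Y_t$ span $E$.

This is enough. Indeed, let $\Phi_s$ be the composition of their flows for times $s_j$. Then $s\mapsto(\Phi_s(\xi),D_\xi\Phi_s)\in V\times{\rm Sp}(V)$ is a submersion at $s=0$. So the derivatives along closed chains form a subgroup that contains a neighborhood of the identity, and ${\rm Sp}(V)$ is connected.

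Suppose that the jets chosen so far are annihilated by a functional $\lambda\ne0$ on $E$. Take three new small values of $t$. We claim that, for one of them, an arbitrarily small perturbation near $c(f^t\xi)$ makes $\lambda(Y_t)\ne0$. Such a perturbation does not change the earlier jets, so it increases the dimension of the span, and the claim completes the proof by induction.

Assume the contrary. Fix one of the three values, and write
$$
w=f^t\xi,\qquad B=D_\xi f^t,\qquad T=T_{c(w)}L.
$$
Formula (\ref{hess}), which holds at this point $w$ as well, says that $D_wc=-G^{-1}\in S^2T$. Keeping the point $c(w)$ fixed, we can turn $T$ into any nearby Lagrangian subspace containing $w$. After that, by (\ref{height}), we can vary $G$ freely. Adding a multiple of $\eta^2$, $\eta\in T$, to $D_wc$ adds the same multiple of $(0,(B^{-1}\eta)^2)$ to the 1-jet of $Y_t$.

Therefore the quadratic form $Q(v)=\lambda(0,v^2)$ vanishes on $B^{-1}T$ for all these $T$. These subspaces $T$ cover an open part of the hyperplane $w^\omega$, symplectically orthogonal to $w$. So $Q$ vanishes on the hyperplane $(B^{-1}w)^\omega$.

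The field $X$ is homogeneous of degree zero, hence $f^{\rho t}(\rho\xi)=\rho f^t(\xi)$. Differentiating at $\rho=1$ and using $X(w)=BX(\xi)$, we find that
$$
B^{-1}w=\xi+tX(\xi).
$$
Since $\omega(X(\xi),\xi)\ne0$, the three values of $t$ give three different hyperplanes. A quadratic form vanishing on three different hyperplanes is zero, so $\lambda$ vanishes on $0\oplus S^2V$.

Finally, translating $L$ near $c(w)$ by a vector $e$ changes $Y_t(\xi)$ by $B^{-1}e$. Thus $\lambda$ vanishes on $V\oplus0$ too, a contradiction.
\proofend

\noindent{\bf Proof of Theorem \ref{growth}.} Perturb $L$ as in Lemmas \ref{circle}--\ref{holon}. There is a chain from $\xi$ to $\xi$ with $D_\xi\Phi=-I$. There is also a chain from $\xi$ to $-\xi$; preceding it by a suitable closed chain, we may assume that for this one $D_\xi\Phi=I$. In both cases $\sigma D_\xi\Phi-I=-2I$. Proposition \ref{crit} applies to both parities of $k$, with $r\ge\mu+2$.
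\proofend

\begin{example}
{\rm For a torus, $\mu=2^n$. Thus an open dense set of Lagrangian tori in $\R^{2n}$, $n\ge2$, have at least $(2^n+1)^{k-o(k)}$ primitive $k$-periodic orbits. Compare this with the orbits about products of ovals counted in \cite{FT}, whose number is of order $k^n$. Some assumption is needed in Theorem \ref{growth}: for a product of round circles, the orbits come in families, and none is isolated.}
\end{example}

\begin{remark}
{\rm The exponential order of growth cannot be improved. In action-angle coordinates $(J,\theta)$, consider the tori $J=J_0+\nabla S(\theta)$, where $S$ is a trigonometric polynomial. They are dense near a product of circles. For such a torus, isolated $k$-periodic orbits are isolated real solutions of a system of polynomial equations of bounded degree in $O(k)$ unknowns. By Milnor's bound \cite{Mi} on the number of components of a real variety, $N_k\le C^k$, where $C$ depends on the torus. We do not claim that the base $\mu+1$ is the best possible.}
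\end{remark}

Two questions about small periods remain open. The first is whether {\it every} closed Lagrangian submanifold has a 4-periodic orbit. By Theorem \ref{odd}, a positive answer would give all periods $k\ge3$ without a genericity assumption; in a counterexample, the tangent spaces at the midpoints of each maximal quadrilateral would share a direction. The second is whether a generic $L$ has primitive orbits for all $k\equiv2\pmod4$, $k\ge 6$. For $n\ge2$, Theorem \ref{growth} leaves at most finitely many exceptions, depending on $L$.

\end{document}
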